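\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\OK}{\mathcal O_K}
\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathcal E}
\newcommand{\D}{\mathcal D}
\newcommand{\Q}{\mathcal Q}
\newcommand{\aaa}{\mathfrak a}
\newcommand{\card}{\operatorname{card}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\bigO}{\operatorname{O}}
\newcommand{\tail}{\mu(\,]\delta,+\infty[\,)}

\begin{document}

\begin{center}
\Large\textbf{Tails and speed of convergence for gaps\\ in the complex Farey sequence}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

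\begin{abstract}
Sayous proved that the rescaled gaps between the Farey fractions of an imaginary quadratic field have a limit law. He showed that its tail is $\delta^{-4}+\bigO(\delta^{-5})$ for Gaussian and Eisenstein fractions, and conjectured that this fails for the other fields. We disprove the conjecture: for every field the tail is $\delta^{-4}+\bigO(\delta^{-6}\ln\delta)$. The exponent $6$ is optimal, and the remainder has exact order $\delta^{-6}$ on average over unit intervals. We also prove that the limit law has a continuous density and is approached with a power saving, and we identify the secondary term. For Gaussian fractions, finding the best rate is equivalent to the Gauss circle problem.
\end{abstract}

\section{Introduction}

Equidistributed sequences of arithmetic origin often have gap laws that are far from exponential. This is the case for the real Farey fractions \cite{Hal}, for $\sqrt n \bmod 1$ \cite{EM}, and for Farey points in higher dimension \cite{Mar}. R.~Sayous \cite{Say} added the complex Farey fractions to this list, by combining the method of J.~Marklof \cite{Mar} with an equidistribution theorem of J.~Parkkonen and F.~Paulin \cite{PP}. The subject of this paper is the tail of his limit law and the speed at which this law is reached.

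Let $K\subset\CC$ be an imaginary quadratic field, with ring of integers $\OK$ and discriminant $D_K$. A pair in $\OK^{\,2}$ is \emph{coprime} if it generates the unit ideal. For $T$ large, the Farey fractions of height at most $T$ and their \emph{gap measure} are
$$
\F_T=\Big\{\frac ac \bmod \OK : (a,c)\text{ coprime},\ 0<|c|\le T\Big\},\qquad
\mu_T=\frac1{\card\F_T}\sum_{r\in\F_T}\Delta_{T^2d(r,\F_T\smallsetminus\{r\})},
$$
where $d$ is the quotient distance on $\CC/\OK$ and $\Delta_x$ is the Dirac mass at $x$. We denote by $\rho_K(T)$ the relative error in the Mertens formula:
$$
\card\F_T=\kappa_K\,T^4\,(1+\rho_K(T)),\qquad \kappa_K=\frac{\pi}{|\OK^\times|\sqrt{|D_K|}\,\zeta_K(2)} .
$$

The main theorem of \cite{Say} states that $\mu_T$ converges to an absolutely continuous probability measure $\mu$, given by Equation \eqref{eq:mu} below, and that
$$
\tail=\delta^{-4}+\bigO(\delta^{-5})\qquad\text{if } D_K=-3\text{ or }-4 .
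$$
It gives no rate of convergence. For the other discriminants, the tail estimate of \cite[\S3]{Say} contains an additional integral, conjectured there not to be negligible with respect to $\delta^{-4}$. The following result gathers Theorems \ref{th:tail} and \ref{th:rate}.

\begin{theorem}\label{th:intro}
Let $K$ be any imaginary quadratic field. Set $F(\delta)=\mu([0,\delta])$ and write
$$
\tail=\frac1{\delta^4}+\frac{\E(\delta)}{\delta^6}.
$$
There are constants $\delta_0,c_0,C>0$, depending only on $K$, for which we have:
\begin{itemize}
\item for every $\delta\ge\delta_0$, the bounds
$$\frac{\sqrt{|D_K|}}{2\pi}\le \E(\delta)\le C\ln\delta\,;$$
\item for every $X\ge\delta_0$, the bound without logarithm
$$\int_X^{X+1}e^{c_0\,\E(\delta)}\,d\delta\le C\,;$$
\item the function $F$ is of class $C^1$ and, for every $\varepsilon>0$, uniformly for $\delta$ in compact subsets of $]0,+\infty[\,$,
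$$
\mu_T([0,\delta])=F(\delta)+\frac\delta2\,F'(\delta)\,\rho_K(T)+\bigO\big(T^{-\frac85+\varepsilon}\big).
$$
\end{itemize}
\end{theorem}

The first point disproves the conjecture for every field, and gives the best possible exponent in the error term, which is new for Gaussian and Eisenstein fractions as well. By the second point, the inequality $\E(\delta)>M$ holds only on a subset of $[X,X+1]$ whose measure is exponentially small in $M$. We have not been able to remove the logarithm for every $\delta$.

The third point gives the rate $\bigO(T^{-285/208+\varepsilon})$ for every $K$. When $\OK$ is principal, it shows that the best rate is determined by the circle problem for $\OK$ (Corollary \ref{cor:circle}). For effective gap distributions in the real case, see \cite{OSW}. Bounds for the circle problem were used in \cite{HM} to estimate moments of distances between Ford spheres.

For the tail, we first use a covering property, which goes back to R.~G.~Swan's work on Bianchi groups \cite{Swa}, to show that the additional integral is zero for large $\delta$. Then $\E(\delta)$ is governed by the probability that a thin annulus with random centre contains no point of $\OK$. A classical variance bound (see \cite{CLM,CGG}) gives the first point. The second needs a power saving over Chebyshev's inequality, which we derive from the trilinear restriction theorem of J.~Bennett, A.~Carbery and T.~Tao \cite{BCT}. The third point is proved by counting lattice points in $\CC^2$.

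\section{Gaps and unions of annuli}

Let $v=\frac12\sqrt{|D_K|}$ be the covolume of $\OK$, and let $\PP$ be the Haar probability measure on $\CC/\OK$, which we also apply to $\OK$-periodic subsets of $\CC$. Implied constants may depend on $K$, on $\varepsilon$ and on fixed auxiliary functions. Set
$$
A(z,r,R)=\{x\in\CC: r\le|x-z|\le R\},\qquad
U(R,\delta)=\bigcup_{(p,q)\text{ coprime},\ p\ne0}A\Big(\frac qp,\frac{R^2}\delta,\frac R{|p|}\Big).
$$
In the variable $R=e^{s/2}$, the formula of \cite[Cor.~3.1]{Say} reads
\begin{equation}\label{eq:mu}
F(\delta)=4\int_1^{+\infty}\PP(U(R,\delta))\,\frac{dR}{R^5}.
\end{equation}

\subsection{Description of the gaps at finite height}

Equation \eqref{eq:mu} has an exact counterpart for $\mu_T$, which will be used in Section \ref{sec:rate}.

\begin{lemma}\label{lem:exact}
If $T^2>\delta$, then $|\OK^\times|\,(\card\F_T)\,\mu_T([0,\delta])$ is the number of coprime pairs $(c,d\bmod c)$ with $0<|c|\le T$ and $d/c\in U(T/|c|,\delta)$.
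\end{lemma}

\begin{proof}
Each element of $\F_T$ comes from $|\OK^\times|$ pairs $(c,a\bmod c)$, and the relation $ad-bc=1$ matches these pairs bijectively with the coprime pairs $(c,d\bmod c)$. Every coprime pair $(a',c')$ is equal to $q(a,c)-p(b,d)$ for a unique coprime pair $(p,q)$, and $a'c-ac'=p$. Set $z=d/c$ and $R=T/|c|$. If $pc'\neq0$, then
$$
|c'|=|pc|\,\Big|z-\frac qp\Big|,\qquad \Big|\frac{a'}{c'}-\frac ac\Big|=\frac1{|c|^2\,|z-q/p|}.
$$
Hence $0<|c'|\le T$ and $0<|a'/c'-a/c|\le\delta/T^2$ if and only if $p\ne0$ and $z\in A(\frac qp,\frac{R^2}\delta,\frac R{|p|})$. Two such fractions are distinct modulo $\OK$, since $\delta/T^2<1$.
\end{proof}

\subsection{Reduction of the tail to thin annuli}

When $\OK$ is not principal, the open discs of centres $q/p$ and radii $1/|p|$ miss some points, the singular points of \cite{Swa}. The closed discs do not, and finitely many of them suffice modulo $\OK$. We give a direct proof of the version that we need.

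\begin{lemma}\label{lem:cover}
There is $\varepsilon_0>0$ such that for every $z\in\CC$, some coprime pair $(p,q)$ with $p\ne0$ satisfies $\varepsilon_0\le|z-q/p|\le1/|p|$.
\end{lemma}

\begin{proof}
By compactness of $\CC/\OK$, it is enough to find such an $\varepsilon_0$ for $z$ near a given point $z_0$.

If $z_0\notin K$, there are infinitely many coprime pairs with $|z_0-q/p|\ll|p|^{-2}$, by \cite[Ch.~7, Prop.~2.7]{EGM}. One of them satisfies $0<|z_0-q/p|<1/|p|$, and it works near $z_0$.

If $z_0\in K$, choose an integer $n\ge1$ with $nz_0,nz_0^2\in\OK$. For $p\in\{\pm n,\pm n\sqrt{D_K}\}$, set $q=pz_0-1$. These four pairs are coprime, because $(pz_0^2)p-(pz_0+1)q=1$. For every $z\ne z_0$, one of the four numbers $p(z-z_0)$ has argument within $\pi/4$ of $\pi$. If $z$ is close enough to $z_0$, then $|pz-q|=|1+p(z-z_0)|$ lies in $[\frac12,1]$ for this $p$.
\end{proof}

The next lemma is the argument of R.~P.~Bambah and S.~Chowla \cite{BC}. Set $C_0=\sqrt{8(1+v)}$.

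\begin{lemma}\label{lem:BC}
If $R\ge1+v$ and $w\ge C_0R^{-1/2}$, then $A(z,R-w,R)$ meets $\OK$ for every $z\in\CC$.
\end{lemma}

\begin{proof}
The set $\OK-z$ consists of horizontal rows spaced by $v$, whose points are spaced by $1$. Choose a row of height $y\in[R-1-v,R-1]$. Then $x_0=\sqrt{R^2-y^2}$ lies in $[1,\frac12C_0\sqrt R\,]$. A point $x+iy$ of this row with $x\in[x_0-1,x_0]$ satisfies $0\le R^2-|x+iy|^2\le2x_0$, hence $0\le R-|x+iy|\le2x_0/R$.
\end{proof}

We define the \emph{hole probability} by $P(r,R)=\PP(\{z: A(z,r,R)\cap\OK=\emptyset\})$.

\begin{corollary}\label{cor:reduction}
For every large enough $\delta$, we have
$$
\E(\delta)=4\delta^6\int_0^{3C_0/\sqrt\delta}P\Big(\frac{(\delta-h)^2}\delta,\ \delta-h\Big)\frac{dh}{(\delta-h)^5}.
$$
\end{corollary}

\begin{proof}
By Equation \eqref{eq:mu}, the tail is $4\int_1^{+\infty}(1-\PP(U(R,\delta)))R^{-5}dR$. For $1\le R\le\sqrt{\varepsilon_0\delta}$, Lemma \ref{lem:cover} gives $U(R,\delta)=\CC$. The annuli with $p=1$ have width $R(\delta-R)/\delta$, which is at least $R/2$ if $R\le\delta/2$, and at least $(\delta-R)/2$ if $\delta/2\le R\le\delta$. So Lemma \ref{lem:BC} gives $U(R,\delta)=\CC$ for $\sqrt{\varepsilon_0\delta}\le R\le\delta-3C_0/\sqrt\delta$.

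For $R>\delta$ the set $U(R,\delta)$ is empty, and this range contributes $\delta^{-4}$. In the remaining range we have $R>\delta/\sqrt2$. Only the annuli with $p\in\OK^\times$ are then nonempty, so that $1-\PP(U(R,\delta))=P(R^2/\delta,R)$.
\end{proof}

The additional integral of \cite{Say} is the contribution of a bounded range of $R$. The above proof shows that it vanishes for all large $\delta$.

\section{The tail of the gap distribution}

\subsection{A variance bound}

For $X\ge1$, $0<w\le X$, $r\in\RR$, $\Psi\in C_c^\infty(\CC\smallsetminus\{0\})$ and $\phi\in C^2(\RR)$, set
$$
S_w[\Psi,\phi](z,r)=\sum_{n\in\OK}\Psi\Big(\frac{z-n}X\Big)\,\phi\Big(\frac{|z-n|-r}w\Big).
$$
Let $\|\phi\|=\|\phi\|_1+\|\phi'\|_1+\|\phi''\|_1$, assumed to be finite. Let $\beta_\Psi(t)=t\int_0^{2\pi}\Psi(te^{i\theta})\,d\theta$ for $t>0$, and $\beta_\Psi(t)=0$ otherwise. The following is a weighted form of a known estimate, proved by Kendall's method as in \cite{CGG}.

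\begin{lemma}\label{lem:var}
With respect to $\PP$, the function $S_w[\Psi,\phi](\cdot,r)$ has mean
$\frac{Xw}v\int_\RR\phi(s)\,\beta_\Psi\big(\frac{r+ws}X\big)\,ds$
and variance $\bigO_\Psi(Xw\|\phi\|^2)$.
\end{lemma}

\begin{proof}
Set $g(x)=\Psi(x/X)\phi((|x|-r)/w)$. The mean is $\frac1v\int g$, which we compute in polar coordinates. By Parseval's formula, the variance is $v^{-2}\sum_{k\ne0}|\widehat g(k)|^2$, where $k$ runs over the dual lattice. Stationary phase on the circles centred at $0$ gives $|\widehat g(k)|\ll wX(X|k|)^{-1/2}\|\phi\|_1$. The function $w^2\nabla^2g$ is a combination, with coefficients $1$, $w/X$, $(w/X)^2$, of three functions of the same form as $g$, built on $\phi''$, $\phi'$, $\phi$. Hence the variance is
$$
\ll w^2X\|\phi\|^2\sum_{k\neq0}|k|^{-1}\min\{1,(w|k|)^{-4}\}\ll wX\|\phi\|^2.\qedhere
$$
\end{proof}

From now on, fix a smooth function $\phi\ge0$ supported in $[-1,1]$ with integral $1$, and a nonnegative $\Psi_0\in C_c^\infty(\CC\smallsetminus\{0\})$ equal to $1$ on $A(0,\frac14,4)$. Chebyshev's inequality for $S_w[\Psi_0,\phi]$, with $X=r$, gives
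\begin{equation}\label{eq:cheb}
P(r-w,r+w)\ll\frac1{rw}\qquad(r\ge2,\ 0<w\le1).
\end{equation}
With $\omega(s)=(1+s^2)^{-1}$, Lemma \ref{lem:var} also gives, for every $r\in\RR$,
\begin{equation}\label{eq:meansq}
\int S_w[\Psi_0,\omega](z,r)^2\,d\PP(z)\ll(Xw)^2\qquad(1/X\le w\le X).
\end{equation}

\subsection{Hole probabilities via trilinear restriction}

The bound \eqref{eq:cheb} just fails to be integrable as $rw\to+\infty$, and this is the source of the logarithm. We improve it by letting $r$ vary. As a function of $(z,r)$, the counting function has its frequencies near a cone, and a hole forces three transverse parts of this cone to contribute at the same point.

We use the following result \cite[Th.~1.16 and Lem.~2.2]{BCT}. Let $\Sigma_1,\Sigma_2,\Sigma_3\subset\RR^3$ be the graphs over a fixed square of smooth functions with bounded $C^2$ norms. Assume that the determinant of any three unit normals, one to each graph, is bounded away from $0$. If $L\ge1$ and $\widehat f_j$ is supported within $\bigO(1/L)$ of $\Sigma_j$, then
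\begin{equation}\label{eq:BCT}
\int_{|u|\le L}|f_1f_2f_3|\ll L^{\varepsilon-\frac32}\,\|f_1\|_2\|f_2\|_2\|f_3\|_2,
\end{equation}
with a constant depending only on $\varepsilon$ and on these bounds.

For $j=1,2,3$, let $I_j=[\frac{2\pi j}3-\frac14,\frac{2\pi j}3+\frac14]$. We identify $\RR^3$ with $\CC\times\RR$.

\begin{lemma}\label{lem:tri}
Let $B\ge1$ and $L\ge100B$. If $\widehat f_j$ is supported within $1/L$ of $\{s(e^{i\theta},-1):\theta\in I_j,\ B^{-1}\le|s|\le B\}$ for $j=1,2,3$, then \eqref{eq:BCT} holds with an additional factor $B^6$ on the right.
\end{lemma}

\begin{proof}
The frequencies of $f_j(B\,\cdot)$ are within $B/L$ of the part $1\le|s|\le B^2$ of the cone. Split them according to the sign of the last coordinate and to a grid of squares of side $\frac1{100}$ in $\CC$. This gives $\bigO(B^4)$ orthogonal pieces. Each lies within $\bigO(B/L)$ of the graph of $\xi\mapsto\pm|\xi|$ over a square on which $|\xi|\ge\frac12$. The normals to this graph are parallel to vectors $(e^{i\theta},1)$ with $|\theta-\frac{2\pi j}3|\le\frac12$, so the three families are uniformly transverse. Translating frequencies does not change absolute values. Hence \eqref{eq:BCT} applies uniformly, with radius $L/B$, to each triple of pieces. Summing over the pieces costs $B^2$ for each $j$, by the Cauchy--Schwarz inequality. Scaling back gives the factor $B^3B^{3/2-\varepsilon}B^{-9/2}\le1$.
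\end{proof}

\begin{lemma}\label{lem:hole}
For $X$ large and $1/X\le w\le C_0X^{-1/2}$, we have
$$
\int_{X-1}^{X+1}P(r-w,r+w)\,dr\ll(Xw)^{-\frac{31}{30}}.
$$
\end{lemma}

\begin{proof}
We may assume that $\lambda=Xw$ is large. Set $B=\lambda^{1/30}$, $L=\lambda B^4$ and $\gamma=wL^2/X$. Since $\lambda^2\ll X$, we have $wL\ll B^4$ and $\gamma\ll B^8/\lambda$. Our goal is the bound $\bigO(\frac1{B\lambda})$. We endow $(\CC/\OK)\times\RR$ with the measure $\PP\otimes dr$.

\medskip
\noindent\emph{Step 1: removing low and high frequencies.}
For $j=1,2,3$, fix a smooth $\Psi_j\ge0$ supported in $\{\frac12\le|x|\le2,\ \arg x\in I_j\}$ with $\beta_{\Psi_j}(1)=v$. Fix a smooth even function $\vartheta$, supported in $[-2,2]$ and equal to $1$ on $[-1,1]$. Write $\phi=\phi_0+\varphi+\phi_\infty$, where
$$
\widehat\phi_0(\xi)=\widehat\phi(\xi)\,\vartheta(B\xi),\qquad\widehat\phi_\infty(\xi)=\widehat\phi(\xi)\,(1-\vartheta(2\xi/B)).
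$$
Then $\widehat\varphi$ is supported in $\{B^{-1}\le|\xi|\le B\}$. The functions $B\phi_0(B\,\cdot)$ and $B\phi_\infty$ stay bounded in the Schwartz space, so that
\begin{equation}\label{eq:decay}
|\varphi(s)|+|\varphi'(s)|\ll(1+|s|/B)^{-6}.
\end{equation}
Let $|r-X|\le1$. Apply Lemma \ref{lem:var} to $B\phi_0(B\,\cdot)$ with width $Bw$, and to $\phi_\infty$ with width $w$. We find that $S_w[\Psi_j,\phi_0+\phi_\infty]$ has mean $\lambda(1+\bigO(1/X))$ and variance $\bigO(\lambda/B)$. It is thus at least $\lambda/2$ outside a set of probability $\bigO(\frac1{B\lambda})$. On the other hand, $S_w[\Psi_j,\phi](z,r)=0$ if $A(z,r-w,r+w)$ misses $\OK$. Setting $S_j=S_w[\Psi_j,\varphi]$, it is therefore enough to bound the measure of
$$
Z=\big\{(z,r):|r-X|\le1,\ |S_j(z,r)|\ge\lambda/2\text{ for }j=1,2,3\big\}.
$$

\noindent\emph{Step 2: linearisation.}
For $y=(z,r)$ in $Y=(\CC/\OK)\times[X-2,X+2]$ and $u=(u',u_3)\in\CC\times\RR$, set
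$$
\ell_n=\frac{|z-n|-r}w,\quad e_n=\Big(\frac{z-n}{|z-n|},-1\Big),\quad
G_{j,y}(u)=\sum_{n\in\OK}\Psi_j\Big(\frac{z-n}X\Big)\varphi(\ell_n+u\cdot e_n).
$$
Let $|u|\le L$. Replacing $y$ by $y+wu$ changes $\ell_n$ into $\ell_n+u\cdot e_n+\bigO(\gamma)$ when $|z-n|\asymp X$, and changes the weight $\Psi_j$ by $\bigO(\gamma)$. By \eqref{eq:decay},
$$
|S_j(y+wu)-G_{j,y}(u)|\ll\gamma\,S_{Bw}[\Psi_0,\omega](y+wu).
$$
By \eqref{eq:meansq}, for fixed $u$, this difference exceeds $\lambda/4$ only on a subset of $Y$ of measure $\ll\gamma^2B^2\ll\frac1{B\lambda}$.

Let $L'=\min\{L/2,1/w\}$, so that $L/L'\ll B^4$. Let $\nu(y)$ be the proportion of the cylinder $\{|u'|\le L/2,\ |u_3|\le L'\}$ on which $|G_{j,y}|\ge\lambda/4$ for all three values of $j$. For $u$ in this cylinder, the translate $Z-wu$ is contained in $Y$. Averaging over $u$, we obtain
\begin{equation}\label{eq:Z}
\operatorname{meas}(Z)\le\int_Y\nu(y)\,dy+\bigO\Big(\frac1{B\lambda}\Big).
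\end{equation}

\noindent\emph{Step 3: local $L^2$ norms.}
Fix a Schwartz function $W$ on $\RR^3$ such that $|W|\ge1$ on the unit ball and $\widehat W$ is supported in the unit ball. The functions $f_j(u)=G_{j,y}(u)W(u/L)$ satisfy the hypothesis of Lemma \ref{lem:tri}.

For fixed $u_3$, the term of index $n$ in $f_j(\cdot,u_3)$ has its frequencies within $1/L$ of $\{s\frac{z-n}{|z-n|}:s\in\RR,\ |s|\ge B^{-1}\}$. Since $I_j$ has length $\frac12$, the terms of indices $n,n'$ are orthogonal in $L^2(\CC)$ unless $n$ and $n'$ are \emph{close}, by which we mean
$$
n,n'\in A(z,X/2,2X)\quad\text{and}\quad|e_n-e_{n'}|\le3B/L .
$$
For a close pair, set $t_{nn'}=1+|\ell_n|/L+|\ell_n-\ell_{n'}|/B$. With $a=\ell_n+u\cdot e_n$ and $a'=\ell_{n'}+u\cdot e_{n'}$, we have $t_{nn'}\ll(1+|u|/L)(1+|a|/B)(1+|a'|/B)$. By \eqref{eq:decay},
$$
|\varphi(a)\varphi(a')W(u/L)^2|\ll t_{nn'}^{-4}\,(1+|a|/B)^{-2}(1+|u'|/L)^{-2}(1+|u_3|/L)^{-2}.
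$$
Integration in $u'$ gives a factor $B$ in the direction of $z-n$, and a factor $L$ in the perpendicular direction. Hence
\begin{equation}\label{eq:slice}
\int_\CC|f_j(u',u_3)|^2du'\ll\frac{L^2\,(\D(y)+\Q(y))}{(1+|u_3|/L)^{2}},
\end{equation}
where $\D(y)$ and $\Q(y)$ are the sums of $\frac BL\,t_{nn'}^{-4}$ over the close pairs with $n=n'$ and with $n\ne n'$ respectively. We claim that
\begin{equation}\label{eq:DQ}
\int_Y\D^2\ll(B\lambda)^2,\qquad\int_Y\Q\ll\frac\lambda B .
\end{equation}
The first bound follows from $\D\ll\frac BLS_{Lw}[\Psi_0,\omega]$ and \eqref{eq:meansq}.

For the second, fix $r$ and $t\ge1$, and consider the close pairs $n\ne n'$ with $t_{nn'}\le t$. Setting $x=z-n$ and $m=n-n'$, we have
$$
\big||x|-r\big|\le tLw,\qquad\big||x+m|-|x|\big|\le tBw,\qquad|m|\le tBw+\frac{6XB}L\ll\frac{tXB}L .
$$
Given $m$ and $|x|$, the argument of $x$ lies in a set of measure $\bigO(tBw/|m|)$. Indeed, if $|m|\le X/2$, then
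$$\cos(\arg x-\arg m)=-\frac{|m|}{2|x|}+\bigO\Big(\frac{tBw}{|m|}\Big)\quad\text{with}\quad\frac{|m|}{2|x|}\le\frac12,$$
and if $|m|>X/2$, then $tBw\ge|m|/2$ and the assertion is trivial. By unfolding, the mean number of these pairs is
$$
\ll\sum_{0<|m|\ll tXB/L}X\cdot tLw\cdot\frac{tBw}{|m|}\ll t^3B^2\lambda^2.
$$
Summing over dyadic values of $t$ gives $\int_Y\Q\ll B^3\lambda^2/L=\lambda/B$.

\medskip
\noindent\emph{Step 4: conclusion.}
By \eqref{eq:slice} and Chebyshev's inequality, $\nu\ll\lambda^{-2}(\D+\Q)$. Also by \eqref{eq:slice}, $\|f_j\|_2^2\ll L^3(\D+\Q)$. Lemma \ref{lem:tri} with $\varepsilon=\frac1{34}$, for which $L^\varepsilon=B$, then gives
$$
\nu\ll\frac{B^7L^3(\D+\Q)^{3/2}}{\lambda^3L^2L'}\ll B^{11}\lambda^{-3}(\D+\Q)^{3/2}.
$$
Use the first bound where $\Q\ge\D$ and the second one elsewhere. By \eqref{eq:DQ} and H\"older's inequality,
$$
\int_Y\nu\ll\lambda^{-2}\int_Y\Q+B^{11}\lambda^{-3}\int_Y\D^{3/2}\ll\frac1{B\lambda}+\frac{B^{25/2}}{\lambda^{3/2}}\ll\frac1{B\lambda},
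$$
since $\lambda^{1/2}=B^{15}$. With \eqref{eq:Z}, this proves the lemma.
\end{proof}

We can now prove the first two points of Theorem \ref{th:intro}.

\begin{theorem}\label{th:tail}
For large $\delta$, we have $v/\pi\le\E(\delta)\ll\ln\delta$. There is $c_0>0$ such that $\int_X^{X+1}e^{c_0\E(\delta)}d\delta\ll1$ for large $X$.
\end{theorem}

\begin{proof}
The annulus in Corollary \ref{cor:reduction} has area at most $2\pi\delta h$, so its hole probability is at least $1-2\pi\delta h/v$. Hence
$$\E(\delta)\ge4\delta\int_0^{v/(2\pi\delta)}\Big(1-\frac{2\pi\delta h}v\Big)dh=\frac v\pi.$$
Since $(\delta-h)^2/\delta\le\delta-\frac32h$ for $h\le\delta/2$, the same corollary gives, for $\delta\in[X,X+1]$,
$$
\E(\delta)\ll X\int_0^{3C_0/\sqrt X}P\big(\delta-\tfrac32h,\ \delta-h\big)\,dh .
$$
The integrand is $P(r-w,r+w)$ with $w=h/4$ and $r=\delta-5h/4\in[X-1,X+1]$. Let $\Lambda\ge4$. By \eqref{eq:cheb} and the bound $P\le1$, the range $h\le\Lambda/X$ contributes at most $C_1\ln\Lambda$, for some constant $C_1$. Taking $\Lambda=3C_0\sqrt X$ proves $\E(\delta)\ll\ln\delta$.

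By Lemma \ref{lem:hole}, the contribution of the range $h>\Lambda/X$ has integral $\bigO(\Lambda^{-1/30})$ over $\delta\in[X,X+1]$. So, for every $\Lambda\ge4$, the set of $\delta\in[X,X+1]$ with $\E(\delta)>C_1\ln\Lambda+1$ has measure $\bigO(\Lambda^{-1/30})$. Any positive $c_0<1/(30C_1)$ is therefore suitable.
\end{proof}

\section{The speed of convergence}\label{sec:rate}

By Lemma \ref{lem:exact}, we have to count lattice points in a dilated region of $\CC^2$. This region is bounded by cylinders and by hypersurfaces with nonzero Gaussian curvature. We will see that each cylinder contributes a multiple of the Mertens error, and that everything else is $\bigO(T^{12/5+\varepsilon})$. Throughout this section, $\delta$ lies in a fixed compact interval of $]0,+\infty[\,$, on which the constants may depend.

\subsection{The faces of the region}

Fix a nonnegative $\chi\in C^\infty_c(\CC)$ with $\sum_{n\in\OK}\chi(z+n)=1$ for all $z$. For $(c,d)\in\CC^2$, write $z=d/c$. Set $f(c,d)=\chi(z)$ if $0<|c|\le1$ and $z\in U(1/|c|,\delta)$, and $f(c,d)=0$ otherwise. Equation \eqref{eq:mu} gives
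\begin{equation}\label{eq:vol}
\int_{\CC^2}f=\frac{\pi v}2\,F(\delta).
\end{equation}
If $R\ge1$ and $z\in A(\frac qp,\frac{R^2}\delta,\frac R{|p|})$, then $|p|\le\delta$ and $|z-q/p|\le\delta$. Thus only a fixed finite set $\mathcal S$ of coprime pairs, with distinct ratios $q/p$, is needed to define $f$. We use the indices $i=0$ and $i=(p,q,\pm)$, where $(p,q)\in\mathcal S$, with signs $s_0=1$ and $s_{p,q,\pm}=\pm1$. Set
$$
u_0=0,\qquad u_{p,q,+}(z)=-\ln|q-pz|,\qquad u_{p,q,-}(z)=-\tfrac12\ln\big(\delta\,|z-q/p|\big),
$$
and $g_i(c,d)=s_i(u_i(z)-\ln|c|)$. Explicitly, with $c'=qc-pd$,
$$
g_0=-\ln|c|,\qquad g_{p,q,+}=-\ln|c'|,\qquad g_{p,q,-}=\tfrac12\ln\big(\delta|cc'|/|p|\big).
$$
Let $H$ be the indicator function of $[0,+\infty]$. Then
$$
f=\chi(z)\,\Pi\big((H(g_i))_i\big),\qquad\text{where}\quad\Pi(x)=x_0\Big(1-\prod_{(p,q)\in\mathcal S}(1-x_{p,q,+}\,x_{p,q,-})\Big).
$$
The polynomial $\Pi$ is affine in each variable.

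For $i\ne j$, the function $e^{2(u_i-u_j)}$ is the modulus of a nonconstant rational function of degree at most $2$, which depends on $\delta$ only through a constant factor. The critical points of $u_i-u_j$ are therefore nondegenerate. By the Morse lemma, on any fixed compact set that avoids the singularities of $u_i$ and $u_j$, we have
\begin{equation}\label{eq:morse}
\operatorname{area}\{|u_i-u_j|\le\sigma\}\ll\sigma\ln(1/\sigma)\qquad(0<\sigma\le\tfrac12).
\end{equation}
We define the weight of the face $g_i=0$, and the total weights of the two kinds of faces, by
$$
W_i(z)=\chi(z)\,\partial_i\Pi\big((H(s_j(u_j-u_i)))_{j\ne i}\big),\qquad k_\pm(\delta)=\frac1v\sum_{s_i=\pm1}\int_\CC W_i\,e^{4u_i}.
$$
Because of the factor $x_0$ in $\Pi$, we have $u_i\le0$ wherever $W_i\ne0$.

\begin{lemma}\label{lem:C1}
The function $F$ is of class $C^1$, and $k_+(\delta)=F(\delta)+\frac\delta2F'(\delta)$.
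\end{lemma}

\begin{proof}
With $R=e^{-u}$, Equation \eqref{eq:mu} becomes
$$
F(\delta)=\frac1v\int_\CC\Big(\chi(z)\int_\RR4e^{4u}\,\Pi\big((H(s_j(u_j(z)-u)))_j\big)\,du\Big)dz .
$$
The expression in the outer brackets is Lipschitz in $\delta$, uniformly in $z$. For a given $\delta$, the numbers $u_i(z)$ are distinct for almost every $z$. For such $z$, the expression equals $\sum_is_iW_i(z)e^{4u_i(z)}$, and the $W_i(z)$ are locally constant in $\delta$. Moreover $e^{4u_i}$ is independent of $\delta$ if $s_i=1$, and proportional to $\delta^{-2}$ if $s_i=-1$. By dominated convergence, $k_\pm$ are continuous, $F=k_+-k_-$ and $F'=2k_-/\delta$.
\end{proof}

\subsection{Counting lattice points}

For a nonzero ideal $\aaa$ of norm $N\aaa$ and a function $\psi$ on $\CC^2$, set
$$
\mathcal R_\aaa(\psi)=\sum_{x\in\aaa\times\aaa}\psi\Big(\frac xT\Big)-\frac{T^4}{(vN\aaa)^2}\int_{\CC^2}\psi,\qquad
E_\aaa(T)=\frac1{N\aaa}\Big(\sum_{c\in\aaa,\ |c|\le T}|c|^2-\frac{\pi T^4}{2vN\aaa}\Big).
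$$
A function is \emph{smooth at scale} $\tau$ if its derivatives of order $k$ are $\bigO_k(\tau^{-k})$ for all $k\ge0$. Fix a small $\varepsilon>0$ and set
$$\eta=T^{-1+\varepsilon},\qquad\sigma=T^{-3/5}.$$
The curved faces are handled by the classical method of E.~Hlawka \cite{Hla}, here with an amplitude that varies at scale $\sigma$.

\begin{lemma}\label{lem:curved}
Fix $\aaa$ and $i=(p,q,-)$. Let $T$ be large and $T^{-8/5}\le\tau\le\sigma$. Let $a$ be smooth at scale $\sigma$ and supported in a fixed compact subset of $\CC\smallsetminus\{q/p\}$. Let $b$ be smooth at scale $\tau$ and supported in $[-2\tau,2\tau]$. Then $\psi=a(z)\,b(g_i)$ satisfies $\mathcal R_\aaa(\psi)\ll T^{12/5+6\varepsilon}$.
\end{lemma}

\begin{proof}
By Poisson summation, $\mathcal R_\aaa(\psi)\ll T^4\sum_{k\ne0}|\widehat\psi(Tk)|$, where $k$ runs over the dual lattice. As $\psi$ is smooth at scale $\tau$ and has bounded support, the terms with $T|k|>T^\varepsilon/\tau$ contribute $\bigO(1)$.

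For the other frequencies $\xi=Tk$, we integrate first over the level sets of $g_i$. On the support of $\psi$ we have $|c|\asymp|c'|\asymp1$. In the linear coordinates $(c,c')$, the level sets $|c||c'|=\text{const}$ have three nonzero principal curvatures, one from each rotation and one from the hyperbola. Their Gauss maps are thus local diffeomorphisms, uniformly on this compact set.

Set $\varrho=T^\varepsilon(|\xi|^{-1/2}+(\sigma|\xi|)^{-1})$. The part of a level set where the tangential component of $\xi/|\xi|$ is $\bigO(\varrho)$ has measure $\bigO(\varrho^3)$. Remove it with a cutoff that is smooth at scale $\varrho$. On the rest, each integration by parts gains a factor $\ll(\varrho|\xi|)^{-1}(\varrho^{-1}+\sigma^{-1})\ll T^{-\varepsilon}$. Hence $\widehat\psi(\xi)\ll\tau\varrho^3$, and
$$
\mathcal R_\aaa(\psi)\ll1+T^{4+3\varepsilon}\tau\sum_{0<T|k|\le T^\varepsilon/\tau}\big((T|k|)^{-\frac32}+(\sigma T|k|)^{-3}\big)\ll T^{6\varepsilon}\big(\tau^{-\frac32}+\sigma^{-3}\big).\qedhere
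$$
\end{proof}

\begin{lemma}\label{lem:count}
Uniformly in $\aaa$ and $T>0$, we have
$$\mathcal R_\aaa(f)=k_+(\delta)\,E_\aaa(T)+\bigO\big((T^2/N\aaa)^{\frac65+3\varepsilon}\big).$$
\end{lemma}

\begin{proof}
The function $f$ is invariant under scalars of modulus $1$. So all terms are unchanged when $(\aaa,T)$ is replaced by $(\alpha\aaa,|\alpha|T)$ with $\alpha\in K^\times$. Since the class group is finite, we may assume that $\aaa$ is fixed. For bounded $T$, both $\mathcal R_\aaa(f)$ and $E_\aaa(T)$ are $\bigO(T^4)$. So we may assume that $T$ is large.

Fix a smooth function $H_1:\RR\to[0,1]$ equal to $H$ outside $]-1,1[\,$, and let $H_\tau=H_1(\cdot/\tau)$. Set
$$
f_\eta=\chi(z)\,\Pi\big((H_\eta(g_i))_i\big),\qquad a_i(z)=\chi(z)\,\partial_i\Pi\big((H_\sigma(s_j(u_j-u_i)))_{j\ne i}\big).
$$
We have $|c|\asymp1$ on the support of $f_\eta$, and $u_i$ is bounded on the support of $a_i$. Each factor is constant near the remaining singularities of its argument. Hence $f_\eta$ is smooth at scale $\eta$, and $a_i$ is smooth at scale $\sigma$. We define $f_*$ by
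\begin{equation}\label{eq:split}
f=f_\eta+\sum_ia_i(z)\,(H-H_\eta)(g_i)+f_*.
\end{equation}
Since $\eta T=T^\varepsilon$, Poisson summation gives $\mathcal R_\aaa(f_\eta)\ll1$. We treat the other terms in turn.

\medskip
\noindent\emph{The edges.} If $|g_i|>\eta$ for all $i$, then $f_*=0$. Suppose that $|g_i|\le\eta$ for one index $i$, and that $|g_j|>2\sigma$ for all $j\ne i$. Then $H_\sigma(s_j(u_j-u_i))=H_\eta(g_j)=H(g_j)$ for $j\neq i$, and again $f_*=0$, because $\Pi$ is affine in $x_i$. So $f_*$ is bounded and supported in
$$
\{z\in\supp\chi,\ |c|\asymp1\}\cap\bigcup_{i\ne j}\{|g_i|\le\eta,\ |g_j|\le2\sigma\}.
$$
On the $\bigO(1/T)$-neighbourhood of this set, we have $\ln|c|=u_i(z)+\bigO(\eta)$ and $u_i-u_j=\bigO(\sigma)$ for some $i\ne j$. By \eqref{eq:morse}, this neighbourhood has volume $\bigO(\eta\sigma\ln T)$. Thus $\mathcal R_\aaa(f_*)\ll T^4\eta\sigma\ln T\ll T^{12/5+2\varepsilon}$.

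\medskip
\noindent\emph{The faces with $s_i=-1$.} Let $\tau_0\in[T^{-8/5},2T^{-8/5}[$ be of the form $2^{-k}\eta$. Then $H_{\tau_0}-H_\eta$ is a sum of $\bigO(\ln T)$ functions $H_{\tau/2}-H_\tau$, to which Lemma \ref{lem:curved} applies. The remaining function $a_i\,(H-H_{\tau_0})(g_i)$ is bounded in absolute value by a nonnegative function $\psi$ as in Lemma \ref{lem:curved}, with $\tau=\tau_0$. Its contribution is therefore at most $|\mathcal R_\aaa(\psi)|+\bigO(T^4\tau_0)$. Using Lemma \ref{lem:curved} with $\varepsilon/2$ in place of $\varepsilon$, we see that these faces contribute $\bigO(T^{12/5+6\varepsilon})$.

\medskip
\noindent\emph{The faces with $s_i=1$.} Here $g_i=-\ln|c'|$, where $c'=c$ if $i=0$. Since $(p,q)$ is coprime, we can complete $c'$ into coordinates $(c',d')$ by a matrix of $\operatorname{SL}_2(\OK)$, which preserves $\aaa\times\aaa$ and the volume. Then $a_i(z)=\widetilde a_i(d'/c')$, where $\widetilde a_i$ has bounded support and is smooth at scale $\sigma$. The Jacobian of $z\mapsto d'/c'$ is $e^{4u_i}$, so that $\int\widetilde a_i=\int a_ie^{4u_i}$. For $|c'|\asymp T$, Poisson summation gives
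$$
\sum_{d'\in\aaa}\widetilde a_i(d'/c')=\frac{|c'|^2}{vN\aaa}\int a_ie^{4u_i}+\bigO(T^{-2}).
$$
It also shows that the sum of $|c'|^2H_\eta(\ln(T/|c'|))$ over $c'\in\aaa$ differs by $\bigO(1)$ from the corresponding integral divided by $vN\aaa$. Therefore
$$
\mathcal R_\aaa\big(a_i\,(H-H_\eta)(g_i)\big)=\frac{E_\aaa(T)}v\int a_ie^{4u_i}+\bigO(1).
$$
By \eqref{eq:morse} and the trivial bound $E_\aaa(T)\ll T^3$, replacing $a_i$ by $W_i$ costs $\bigO(T^3\sigma\ln T)$. These faces thus contribute $k_+(\delta)E_\aaa(T)+\bigO(T^{12/5}\ln T)$, and the lemma follows from \eqref{eq:split}.
\end{proof}

Together with Lemma \ref{lem:C1}, the next result gives the last point of Theorem \ref{th:intro}.

\begin{theorem}\label{th:rate}
For every $\varepsilon>0$, we have $\rho_K(T)\ll T^{-285/208+\varepsilon}$ and
$$
\mu_T([0,\delta])=F(\delta)+\frac\delta2F'(\delta)\rho_K(T)+\bigO(T^{-\frac85+\varepsilon}).
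$$
\end{theorem}

\begin{proof}
Let $\mathrm m$ be the M\"obius function on ideals. For nonzero $c\in\aaa$, there are $|c|^2/N\aaa$ classes $d\bmod c$ contained in $\aaa$. M\"obius inversion gives
\begin{equation}\label{eq:mertens}
|\OK^\times|\,(\card\F_T-\kappa_KT^4)=\sum_\aaa\mathrm m(\aaa)E_\aaa(T).
\end{equation}
By \cite{Hux}, the number of points of a fixed planar lattice in a disc of radius $T$ is given by the area divided by the covolume, up to $\bigO(T^\theta)$, for any $\theta\in\,]\frac{131}{208},1]$. Partial summation and scaling yield $E_\aaa(T)\ll(T^2/N\aaa)^{1+\theta/2}$, uniformly in $\aaa$. Hence $\rho_K(T)\ll T^{\theta-2}$.

By Lemma \ref{lem:exact}, the number $|\OK^\times|(\card\F_T)\mu_T([0,\delta])$ is the sum of $f(x/T)$ over the coprime pairs $x$. M\"obius inversion, Lemma \ref{lem:count} and Equations \eqref{eq:vol} and \eqref{eq:mertens} give
$$
(\card\F_T)\,\mu_T([0,\delta])=\kappa_KT^4\big(F(\delta)+k_+(\delta)\rho_K(T)\big)+\bigO(T^{\frac{12}5+6\varepsilon}).
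$$
We divide by $\kappa_KT^4(1+\rho_K(T))$, and conclude by Lemma \ref{lem:C1} and the bound $\rho_K(T)^2\ll T^{-2}$.
\end{proof}

\begin{corollary}\label{cor:circle}
Assume that $\OK$ is principal, and let $\frac25<\theta\le1$. The following are equivalent:
\begin{itemize}
\item for every $\delta>0$, we have $\mu_T([0,\delta])=\mu([0,\delta])+\bigO_\delta(T^{\theta-2})$;
\item we have $\card\{c\in\OK:|c|\le T\}=\pi T^2/v+\bigO(T^\theta)$.
\end{itemize}
\end{corollary}

\begin{proof}
Let $M(T)$ be the common value of the two sides of \eqref{eq:mertens}, for $T>0$, and let $E=E_{\OK}$. Since $F'$ is not identically zero, Theorem \ref{th:rate} shows that the first assertion is equivalent to $M(T)\ll T^{2+\theta}$. By partial summation, the second is equivalent to $E(T)\ll T^{2+\theta}$. Both functions are $\bigO(T^4)$ for $T\le1$. As all ideals are principal, we have
$$M(T)=\sum_\aaa\mathrm m(\aaa)\,E\big(T/\sqrt{N\aaa}\big),\qquad\text{hence}\qquad E(T)=\sum_\aaa M\big(T/\sqrt{N\aaa}\big).$$
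The result follows from the convergence of $\sum_\aaa(N\aaa)^{-1-\theta/2}$.
\end{proof}

For $K=\QQ(i)$, the second assertion is false when $\theta<\frac12$ \cite{Har}. So no rate $\bigO(T^{-\alpha})$ with $\alpha>\frac32$ holds for Gaussian fractions, and the rate $\bigO(T^{-3/2+\varepsilon})$ for all $\varepsilon>0$ is equivalent to the conjectured bound in the Gauss circle problem.

\section{Further questions}

We do not know whether $\E(\delta)$ is bounded, or whether it converges, as $\delta\to+\infty$. The number of lattice points in a randomly translated thin annulus of fixed area is conjectured to be asymptotically Poisson, see \cite{CLM,CGG,Sch}. Replacing the hole probability in Corollary \ref{cor:reduction} by its Poisson value $e^{-2\pi\delta h/v}$ suggests the expansion
$$
\tail=\frac1{\delta^4}+\frac{\sqrt{|D_K|}}{\pi\,\delta^6}+o\Big(\frac1{\delta^6}\Big),
$$
whose constant is twice our lower bound. This is only a heuristic. A proof along these lines would need both the Poisson law and a version of Lemma \ref{lem:hole} without the average over the radius.

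One may also ask for a version of Theorem \ref{th:rate} that is uniform over all $\delta>0$, or that is restricted to the fractions lying in a given subset of $\CC/\OK$. The latter involves the joint distribution of $a/c$ and $d/c$ when $ad\equiv1\bmod c$, and hence Kloosterman sums over $\OK$.

\end{document}
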